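\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\gbg}{\mbox{GBG-rank}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[The GBG-rank and $t$-cores]{The GBG-rank and $t$-cores.\\ Counting for composite moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu(s,t)$ be the number of values taken by the GBG-rank mod $s$ on $t$-cores. Berkovich and Garvan proved that $\nu(s,t)\le\binom{s+t}{t}/(s+t)$ for coprime $s,t$. We give a sharper bound, which needs no coprimality, and find all pairs $(s,t)$ that attain it. We evaluate $\nu(s,t)$ for every $t$ when $s$ is a prime power or twice a prime. For arbitrary $s$ and fixed $\gcd(s,t)<s$, we show that beyond an explicit threshold $\nu(s,t)$ is a polynomial in $t$ of degree $\varphi(s)$, and we express its leading coefficient as a volume.
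\end{abstract}
\maketitle

\section{Introduction}

Let $\pi=(\lambda_1\ge\lambda_2\ge\cdots)$ be a partition. Its diagram consists of the cells $(i,j)$ with $1\le j\le\lambda_i$, and $\pi$ is a $t$-core if no rim hook of length $t$ can be removed from this diagram. Fix $s,t>1$ and a primitive $s$th root of unity $\omega$. If $r_k$ is the number of cells with $j-i\equiv k\pmod s$, then
\[
\gbg(\pi,s)=\sum_{k=0}^{s-1}r_k\omega^k .
\]
This statistic is due to Berkovich and Garvan \cite{BG1}. Let $\nu(s,t)$ be the number of its values on the set of $t$-cores. The main result of \cite{BG2} is that, for coprime $s$ and $t$,
\begin{equation}\label{BG}
\nu(s,t)\le\frac1{s+t}\binom{s+t}{t},
\end{equation}
with equality iff $s$ is prime or $t$ is less than twice the least prime divisor of $s$. Berkovich and Dhar \cite{BD} later found generating functions for partitions with prescribed GBG-rank modulo a prime. We know of no evaluation of $\nu(s,t)$ in the range where \eqref{BG} is strict.

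Throughout, we write
\[
d=\gcd(s,t),\qquad s=dm,\qquad t=du,
\]
and we put $\binom nk=0$ for $n<k$. When $m>1$, let $p$ be the least prime divisor of $m$, and let $q$ be the next one, if there is one. Define
\[
a=[z^u]\frac{(1-z^p)^{m/p}}{(1-z)^m},\qquad
b=[z^u]\frac{(1-z^p)^{m/p-1}}{(1-z)^m},\qquad
B(s,t)=\frac{a^d}{m}+\frac{b^d-a^d}{p}.
\]
For coprime $s$ and $t$ this reads
\begin{equation}\label{Bcop}
B(s,t)=\frac1s\sum_{k\ge0}(-1)^k(1-k)\binom{s/p}{k}\binom{s+t-1-kp}{s-1}.
\end{equation}
The term $k=0$ is the right side of \eqref{BG}. The term $k=1$ vanishes, and the term $k=2$ is present only if $s$ is composite and $t\ge2p$.

\begin{theorem}\label{t1}
If $s\mid t$, then $\nu(s,t)$ is infinite. Otherwise
\[
\nu(s,t)\le B(s,t).
\]
For coprime $s,t$, this bound is strictly smaller than \eqref{BG} whenever \eqref{BG} is not attained.
\end{theorem}

\begin{theorem}\label{t2}
Let $s\nmid t$. Then $\nu(s,t)=B(s,t)$ iff one of the following holds:
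\begin{enumerate}
\item[(i)] $s$ is a prime power;
\item[(ii)] $d=1$, $s=pq$ and $t<2q$;
\item[(iii)] $d=1$, $s$ is not a prime power, and $t<p+q-1$;
\item[(iv)] $d>1$, $s$ is not a prime power, every prime divisor of $d$ divides $m$, and $u<q$;
\item[(v)] $t=d$ is a prime not dividing $m$, and either $m$ is odd or $m$ has no odd prime divisor less than $t$.
\end{enumerate}
\end{theorem}

Our third theorem applies to every modulus. Normalize volume in the $\varphi(s)$-dimensional space $E=\Z[\omega]\otimes\R$ so that $\Z[\omega]$ has covolume $1$. Let $\cC_m\subset E$ be the convex hull of the $m$th roots of unity, that is, the cyclotomic polytope of \cite{BH}. With $\Phi_n$ denoting the $n$th cyclotomic polynomial, put
\[
Z=\frac1d\big(\cC_m+\omega\cC_m+\cdots+\omega^{d-1}\cC_m\big),\qquad
c(s,d)=\frac{\vol(Z)}{\Phi_s(1)\,\Phi_m(1)^{\varphi(s)/\varphi(m)}}.
\]

\begin{theorem}\label{t3}
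Let $s\nmid t$, and let $\kappa$ be the number of distinct prime divisors of $s$. Then $c(s,d)>0$, and for $t\ge2(\kappa+1)s$
\begin{equation}\label{twosided}
c(s,d)\,\big(t-2(\kappa+1)s\big)^{\varphi(s)}\le\nu(s,t)\le c(s,d)\,(t+2s)^{\varphi(s)}.
\end{equation}
For fixed $s$ and $d$, and $t\ge s(4s)^s$, the number $\nu(s,t)$ is a polynomial in $t$ with leading term $c(s,d)t^{\varphi(s)}$.
\end{theorem}

Thus the exponent $s-1$ of $t$ in \eqref{BG} is to be replaced by $\varphi(s)$. The proof yields an exact finite expression \eqref{finite} for $\nu(s,t)$, valid whenever $s\nmid t$. This expression is not a closed formula, and we do not have a closed formula for general $s$. We do have one in two more families, which complete the case where $s$ is twice a prime.

\begin{theorem}\label{t4}
\textup{(a)} If $d$ and $m$ are distinct primes, then
\[
\nu(s,t)=\frac1m\sum_{k=0}^m(-1)^k(1-k)\binom mk\binom{u-k+m-1}{m-1}^d.
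\]
\textup{(b)} Let $q$ be an odd prime and $\zeta$ a primitive $q$th root of unity. Put
\begin{align*}
g(y)&=y^{-1}+1+y+\frac{y^2+y^{-2}}{1-z},\\
T(z)&=\Big(\frac{1+z}{1-z}\Big)^q-z^{2q}\sum_{k\in\Z}z^{|k|}\,[y^k]\,g(y)^q,\\
S(z)&=\frac{q-1}q\,z^{2q}\,[y^0]\Big(g(y)^q-\prod_{j=0}^{q-1}g(\zeta^jy)\Big).
\end{align*}
If $\gcd(2q,t)=1$, then
\[
\nu(2q,t)=\frac1{2q}\,[z^t]\Big(\frac{1+(q-1)z^2}{1-z^2}\,T(z)+S(z)\Big).
\]
\end{theorem}

The hardest part of Theorem \ref{t2} is the next lemma. It extends \cite[Lemma 1.4]{BG2}, for which the authors acknowledge a contribution of Lenstra.

\begin{lemma}\label{l1}
Let $p<q$ be the two smallest prime divisors of $s$. Suppose that two multisets of $n$ roots of unity of order dividing $s$ have the same sum and the same product. If $n<p+q-1$, or if $s=pq$ and $n<2q$, then the multisets become equal after regular $p$-gons are removed from them. For every larger $n$ this fails.
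\end{lemma}

Section 2 translates the problem into a group ring and proves Theorem \ref{t1}. Lemma \ref{l1} and Theorem \ref{t2} are proved in Section 3, Theorem \ref{t3} in Section 4, and Theorem \ref{t4} in Section 5. The last section relates our results to cyclotomic lattices and simultaneous cores.

\section{The GBG-rank in the group ring}

We use the bijection of \cite{GKS} between $t$-cores and vectors $(n_0,\dots,n_{t-1})\in\Z^t$ with sum $0$. Under it, with $\lambda_i=0$ for large $i$,
\[
\{\lambda_i-i:\ i\ge1\}=\{i+t(n_i-k):\ 0\le i<t,\ k\ge1\}.
\]
Let $C(x)=\sum x^{j-i}$, summed over the cells of $\pi$, so that $C(\omega)=\gbg(\pi,s)$. Summing along rows gives $(x-1)C(x)=\sum_{i\ge1}(x^{\lambda_i-i+1}-x^{1-i})$. Hence
\begin{equation}\label{content}
(1-x)(1-x^t)\,C(x)=\sum_{i=0}^{t-1}x^{i+1}(x^{tn_i}-1).
\end{equation}
For $x=\omega$ and $d=1$ this is \cite[Theorem 1.1]{BG2}.

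If $s\mid t$, take the vector $(n,-n,0,\dots,0)$, divide \eqref{content} by $1-x^t$ and let $x\to\omega$. We get $C(\omega)=-n\omega$, so $\nu(s,t)=\infty$. From now on $m>1$.

Let $R=\Z[x]/(x^s-1)$. For $f=\sum_{j\bmod s}f_jx^j\in R$ define
\[
\|f\|=\sum_j|f_j|,\qquad \delta(f)=\sum_jjf_j\in\Z/s\Z,\qquad w_i(f)=\sum_{j\equiv i\ (\mathrm{mod}\ d)}f_j .
\]
Inequalities between elements of $R$ are taken coefficientwise, and $f=f^+-f^-$ is the splitting into positive and negative parts. An element $M\ge0$ is a multiset of roots of unity, with sum $M(\omega)$ and product $\omega^{\delta(M)}$.

We call $f$ a \emph{relation} if $f(\omega)=0$. For a prime $r\mid s$, an \emph{$r$-gon} is an element $x^j\sum_{k=0}^{r-1}x^{ks/r}$, which we identify with its set of exponents. A \emph{polygon} is an $r$-gon for some prime $r$. The theorem of R\'edei, de Bruijn and Schoenberg \cite[Theorem 2.2]{LL} states that the relations are exactly the integer combinations of polygons. Let $P$ and $Q$ be the $p$-gon and the $q$-gon through the exponent $0$. The ideal $PR$ consists of the elements that are constant on each $p$-gon.

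Put
\begin{align*}
\cM&=\{M\in R:\ M\ge0,\ w_i(M)=u\text{ for all }i\},\\
\cL&=\{f\in R:\ f(\omega)=0,\ \delta(f)=0,\ w_i(f)=0\text{ for all }i\},
\end{align*}
and let $M^0=\sum_{i=1}^tx^i\in\cM$. Write $\cM/\cL$ for the set of classes of $\cM$ under $M-M'\in\cL$. For $f\in\cL$ let $h(f)=\max_iw_i(f^+)$. Then $f$ is a difference of two elements of $\cM$ iff $h(f)\le u$. Finally let
\[
D=(1-x)(1-x^d).
\]
Every multiple of $D$ has $\delta=0$ and $w_i=0$. So $Dg\in\cL$ for every relation $g$.

The proof of Theorem \ref{t1} takes three steps. The first two adapt the argument of \cite[Section 2]{BG2} to arbitrary $d$.

\step{Observation 1.} \emph{The values of the GBG-rank on $t$-cores are the numbers}
\[
\frac{M(\omega)-M^0(\omega)}{(1-\omega)(1-\omega^t)},\qquad M\in\cM,\quad\delta(M)=\delta(M^0).
\]

\begin{proof}
The element $\sum_ix^{i+1+tn_i}$ lies in $\cM$ and has the required value of $\delta$. Conversely, given $M$, list its exponents as $j_0,\dots,j_{t-1}$ with $j_i\equiv i+1\pmod d$, and solve $i+1+tn_i\equiv j_i\pmod s$. The condition on $\delta$ gives $m\mid\sum n_i$. Changing $n_0$ by a multiple of $m$, we make $\sum n_i=0$. Now apply \eqref{content}.
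\end{proof}

\step{Observation 2.} $m\,\nu(s,t)=|\cM/\cL|$.

\begin{proof}
The right side counts the pairs $(M(\omega),\delta(M))$ with $M\in\cM$. Here $\delta(M)$ lies in the coset $\delta(M^0)+d\Z/s\Z$, which has $m$ elements. Write $d=d_1d_2$, where $d_2$ is the largest divisor of $d$ prime to $m$. Every prime divisor of $s$ divides $s/d_1$, so each polygon lies in one residue class mod $d_1$.

Let $\tau$ be the linear map on $R$ that multiplies $x^j$ by $x^d$ if $d_1\mid j$ and fixes $x^j$ otherwise. It permutes the polygons, hence the relations. It also permutes $\cM$, and $\delta(\tau M)=\delta(M)+dd_2u$. Since $\gcd(d_2u,m)=1$, each of the $m$ values of $\delta$ is paired with the same number of sums. By Observation 1 this number is $\nu(s,t)$.
\end{proof}

\step{Observation 3.} $m\,B(s,t)=|\cM/(\cL\cap PR)|$.

\begin{proof}
Each residue class mod $d$ is a disjoint union of $m/p$ of the $p$-gons. Let $M^*$ be what remains of $M$ when as many $p$-gons as possible are removed. Then $M-M'\in PR$ iff $M$ and $M'$ have the same remainder. So we must count the pairs $(M^*,\delta(M))$.

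Within one class mod $d$, the remainders have generating function $(1-z^p)^{m/p}/(1-z)^m$ by size. Hence $a$ of them have size $u$, and $b$ of them have one of the sizes $u,u-p,u-2p,\dots$. There are therefore $b^d$ possible remainders $M^*$. For $a^d$ of these, $M=M^*$ and $\delta(M)$ has one value. For the others, we may move a removed $p$-gon within its class, which changes $\delta$ by an arbitrary multiple of $pd$. So $\delta(M)$ has exactly $m/p$ values. The total is $a^d+(m/p)(b^d-a^d)$.
\end{proof}

Observations 2 and 3 give $\nu(s,t)\le B(s,t)$. They also show that
\begin{equation}\label{crit}
\nu(s,t)=B(s,t)\iff\text{no $f\in\cL\setminus PR$ has $h(f)\le u$.}
\end{equation}
If $d=1$, the right side of \eqref{BG} is $|\cM|/s$. For composite $s$, the element $(1-x)^2P$ of $\cL\cap PR$ is nonzero and has $h=2p$. Thus $B(s,t)<|\cM|/s$ for $t\ge2p$, and Theorem \ref{t1} is proved.

\section{Short relations and the cases of equality}

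Until Lemma \ref{l1} is proved, $p<q$ are the two smallest prime divisors of $s$. For a relation $f$, let $\ell(f)$ be the least $\ell$ such that
\begin{equation}\label{decomp}
f\equiv\pm A_1\pm\cdots\pm A_\ell\pmod{PR},
\end{equation}
where $A_i$ is an $r_i$-gon with $r_i\ge q$. We first bound $\|f\|$ from below. The induction on the largest prime is the one used for nonnegative relations by Lam and Leung \cite[Section 4]{LL}.

\begin{lemma}\label{l2}
Let $\beta(0),\dots,\beta(4)$ be $0,\ q,\ 2q,\ 3q-2,\ 4q-4$. If $f$ is a relation, $0\le k\le4$ and $\ell(f)\ge k$, then $\|f\|\ge\beta(k)$.
\end{lemma}

\begin{proof}
Both $\ell$ and $\beta$ are subadditive. A relation restricts to a relation on each coset of the largest subgroup of $\Z/s\Z$ of squarefree order. So we may assume that $s$ is squarefree. We add its prime divisors in increasing order, starting from the group of order $p$, where $\ell(f)=0$.

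Let $r$ be the prime just added and $y$ a group element of order $r$. Write $f=\sum_{j=0}^{r-1}y^jF_j$, with the $F_j$ supported on the previous group. By linear disjointness of cyclotomic fields, each $F_j-F_0$ is a relation. After a translation, $c=\|F_0\|$ is the least of the $\|F_j\|$. From
\[
f=(1+y+\cdots+y^{r-1})F_0+\sum_jy^j(F_j-F_0)
\]
we get $\ell(f)\le c+\sum_j\ell(F_j-F_0)$.

If $c\ge k$, then $\|f\|\ge rc\ge qk\ge\beta(k)$. Otherwise choose integers $0\le k_j\le\ell(F_j-F_0)$ with sum $k-c>0$. The previous group then has order larger than $p$, so $r\ge q+2$. By induction, $\|F_j-F_0\|\ge\beta(k_j)$. If $c=0$, subadditivity finishes the proof. If $c\ge1$, then
\[
\|F_j\|\ge\max\big(c,\beta(k_j)-c\big)\ge c+k_j(q-2c),
\]
because $\beta(k_j)\ge k_jq-2(k_j-1)$ for $k_j\ge1$. Hence
\[
\|f\|\ge(q+2)c+(k-c)(q-2c)=kq-2c(k-c-1).
\]
This is at least $\beta(k)$ for each of the six pairs $1\le c<k\le4$.
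\end{proof}

\begin{proof}[Proof of Lemma \ref{l1}]
We must find the least value of $h=\|f\|/2$ over the relations $f\notin PR$ with $f(1)=0$ and $\delta(f)=0$. We show first that $h\ge p+q-1$. Suppose instead that
\begin{equation}\label{small}
h\le p+q-2 .
\end{equation}
Since $f\notin PR$ and $f(1)=0$, we have $\ell=\ell(f)\ge2$. By Lemma \ref{l2}, $\ell=2$ if $p\le3$, and $\ell\le3$ if $p\ge5$.

Use \eqref{decomp} to write $f=U-V$, where $U$ and $V$ are sums of polygons and no polygon occurs in both. Let $K_+$ and $K_-$ be the numbers of $p$-gons in $U$ and in $V$, counted with multiplicity, and put $K=K_--K_+$. Then $pK=\sum\pm r_i$, with the signs of \eqref{decomp}. Two distinct polygons share at most one point, and they are disjoint if they have the same order. Let $\chi$ be the number of intersecting pairs consisting of a polygon of $U$ and a polygon of $V$. Then
\begin{equation}\label{chi}
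h=\|U\|-\|\min(U,V)\|\ge\|U\|-\chi .
\end{equation}
We may replace $f$ by $-f$ or by $x^jf$. For $p=2$ we have $A_2\equiv-x^{s/2}A_2\pmod{PR}$, so we may take the two signs to be opposite. Four cases remain.

\step{Case 1.} The signs are $(+,-)$ and $r_1>r_2$.

Here $K\ge1$ and $\chi\le K_++K_-+1$, so
\[
h\ge r_2+(p-1)K+(p-2)K_+-1 .
\]
If $p$ is odd, then $K$ is even and $h\ge q+2p-3$, contrary to \eqref{small}. If $p=2$, then \eqref{small} forces $K=1$ and $\chi=K_++K_-+1$. So $A_1$ meets $A_2$, and each of the $2$-gons meets one of them. Translate the common point of $A_1$ and $A_2$ to $0$. Then $\delta(A_1)=\delta(A_2)=0$. Each $2$-gon is $\{j,j+s/2\}$ with $j$ of odd order in $\Z/s\Z$, and there is an odd number of them. Thus $\delta(f)$ is $s/2$ plus an element of odd order, which is not $0$.

\step{Case 2.} The signs are $(+,-)$ and $r_1=r_2=r$.

Now $K_+=K_-=k$, say. Choose points $j_1\in A_1$ and $j_2\in A_2$. Since $A_1\ne A_2$, we have $r(j_1-j_2)\ne0$ in $\Z/s\Z$. If $k=0$, this element is $\delta(f)$, a contradiction.

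If $k\ge1$, then \eqref{chi} gives $h\ge r+(p-2)k\ge p+q-2$, so equality holds throughout. Thus $r=q$, either $k=1$ or $p=2$, and $\|\min(U,V)\|=\chi=2k$. Moreover $k\le q$, because $\min(U,V)\le A_1+A_2$. The $p$-gons of $V$ pass through points $j_1+\alpha_i$, and those of $U$ pass through points $j_2+\alpha_i'$, where $q\alpha_i=q\alpha_i'=0$. Therefore
\[
0=\delta(f)=(q-pk)(j_1-j_2)+p\sum_{i=1}^k(\alpha_i'-\alpha_i).
\]
If $k<q$, then $|q-pk|$ is less than $q$ and not divisible by $p$, so it is prime to $s$. Multiplying the last equation by $q$ gives $q(j_1-j_2)=0$. If $k=q$, then $p=2$ and $\min(U,V)=A_1+A_2$. So the $\alpha_i$ and the $\alpha_i'$ both run through the subgroup of order $q$, and again $q(j_1-j_2)=0$. Either way we have a contradiction.

\step{Case 3.} All signs are $+$, and $p>\ell$.

Since $p$ divides $\sum r_i$, the $r_i$ are not all equal. At most one $p$-gon meets two given polygons of different orders $r_i,r_j$. So, with at most one exception, each $p$-gon of $V$ meets at most $\ell-1$ of the $A_i$. Consequently
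\[
h=\|f^-\|\ge(p-\ell+1)K_--1\ge\frac{p-\ell+1}p\sum_ir_i-1 .
\]
For $\ell=2$ we have $\sum r_i\ge2q+2$, and hence
\[
h-(p+q-2)\ge(p-2)(q+1-p)/p>0.
\]
For $\ell=3$ we have $p\ge5$ and $\sum r_i\ge3q$, and hence
\[
h-(p+q-2)\ge q(2-6/p)-p+1>p-5\ge0.
\]
Both conclusions contradict \eqref{small}.

\step{Case 4.} The signs are $(+,+,-)$, and $p\ge5$.

Now $K$ is odd and $\chi\le2K_-+K_++2$, so $h\ge r_1+r_2-2K-2$. If $K\ge3$, then
\[
h\ge r_3+(p-2)K-2\ge q+3p-8>p+q-2.
\]
If $K\le1$, then $h\ge2q-4\ge p+q-2$. Equality would require $K=1$ and $r_1=r_2=q=p+2$, and so $r_3=p+4$. But $p,p+2,p+4$ are not all prime.

\medskip
This proves $h\ge p+q-1$. If $s\ne pq$, the bound is attained by
\[
f=(1-x^p)Q-(1-x^q)P .
\]
Indeed $f(1)=0$ and $\delta(f)=-pq+pq=0$. The constant terms of $Q$ and $P$ cancel, so $h\le p+q-1$. Finally $f\notin PR$, because the positive part of $(1-x^p)Q$ is $Q$.

It remains to consider $s=pq$. The relation $(1-x)^2Q$ has $h=2q$, and it is not in $PR$ because its negative part is $2xQ$. Conversely, let $f=QF+PG\notin PR$ satisfy $f(1)=0$ and $\delta(f)=0$. Reducing modulo $x^p-1$ gives
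\[
\bar f=q\bar F+G(1)(1+x+\cdots+x^{p-1}).
\]
From $f(1)=0$ we get $q\mid G(1)$, so $\bar f=qH$ with $H$ integral. If $H=0$, then $QF$ is a multiple of $PQ$ and $f\in PR$. So $H\ne0$, while $H(1)=0$ and $\sum jH_j\equiv0\pmod p$. These conditions exclude $H=x^i-x^j$. Hence $\|H\|\ge4$ and $h\ge2q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We apply \eqref{crit}. If $s$ is a prime power, then every relation lies in $PR$, which gives (i). Assume that $s$ is not a prime power. For $d=1$, Lemma \ref{l1} gives (ii) and (iii). Let $d>1$.

Suppose first that every prime divisor of $d$ divides $m$. Then each polygon lies in one class mod $d$. The element $DQ\in\cL$ restricts to $(1-x^d)Q$ on the class $0$ and to $-x(1-x^d)Q$ on the class $1$. It has $h=q$ and is not in $PR$. Conversely, any $f\in\cL\setminus PR$ restricts on some class to a relation $g\notin PR$ with $g(1)=0$. Then $\ell(g)\ge2$, so $h(f)\ge q$ by Lemma \ref{l2}. This gives (iv).

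Suppose next that a prime $r$ divides $d$ but not $m$, and let $A$ be the $r$-gon through $0$. Its exponents are multiples of $d/r$ and are distinct mod $d$. If $d\ne r$, then $h(DA)=1$, so $DA\notin PR$. If $d=r$, then $(1-x^d)^2A\in\cL$ has $h=2$. It is not in $PR$, since on each class its negative part is supported at one point. So the inequality is strict unless $d=r$ and $u=1$.

In that last case, let $\zeta$ have order $d$. A nonzero $f\in\cL$ with $h(f)=1$ is never in $PR$. Such an $f$ amounts to $m$th roots of unity $\xi_i,\eta_i$, not all pairwise equal, with
\[
\sum_{i=0}^{d-1}\zeta^i(\xi_i-\eta_i)=0,\qquad\prod_{i=0}^{d-1}\xi_i/\eta_i=1 .
\]
By linear disjointness, the first equation says that $\xi_i-\eta_i$ is a constant, necessarily nonzero. Two distinct unit circles meet at most twice. So each pair $(\xi_i,\eta_i)$ equals $(\xi_0,\eta_0)$ or $(-\eta_0,-\xi_0)$, and the second option is available only for even $m$. If the first option occurs $k$ times, the product condition is $(\xi_0/\eta_0)^{2k-d}=1$, with $\xi_0\ne\eta_0$.

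For odd $m$ we have $k=d$, and there is no solution. For even $m$, the number $|2k-d|$ can be any odd number up to $d$. So there is a solution iff $m$ has an odd prime divisor less than $d$. This gives (v).
\end{proof}

\section{The number of values for an arbitrary modulus}

Here we prove Theorem \ref{t3}. Let $\sigma:R\otimes\R\to E$ be the linear extension of $f\mapsto f(\omega)$. Its kernel is the real span of the polygons. For $n\ge0$,
\[
nZ=\{\sigma(\theta):\ \theta\ge0,\ w_i(\theta)=n/d\text{ for all }i\}.
\]
The element $J=\sum_{j\bmod s}x^j$ has $\sigma(J)=0$ and $w_i(J)=m$. We shall use the fact that an ideal of $R\otimes\R$ is determined by the $s$th roots of unity at which it vanishes.

Put $\Lambda=D(\omega)\Z[\omega]$ and $\Gamma=M^0(\omega)+\Lambda$. Let $X$ be the set of sums $M(\omega)$ in Observation 1, so that $|X|=\nu(s,t)$. We claim that, for $t\ge2\kappa s$,
\begin{equation}\label{incl}
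\Gamma\cap(t-2\kappa s)Z\ \subseteq\ X\ \subseteq\ \Gamma\cap tZ .
\end{equation}
The second inclusion holds because GBG-ranks lie in $\Z[\omega]$ and $1-\omega^d$ divides $1-\omega^t$.

For the first, take $\alpha$ in the left side. Adding $2\kappa J$ to a preimage, we write $\alpha=\sigma(\theta)$ with $\theta\ge2\kappa J$ and $w_i(\theta)=u$ for all $i$. Then $\theta-M^0$ vanishes at the $d$th roots of unity, so $\theta=M^0+Dg$ for some real $g$. Since $\alpha\in\Gamma$, we have $\sigma(g)\in\Z[\omega]$. Thus $g$ is an element of $R$ plus a real combination of polygons. Round the coefficients of this combination to the nearest integers, and call the result $g_1\in R$.

Each exponent lies on $\kappa$ polygons, so the coefficients of $g-g_1$ are at most $\kappa/2$ in absolute value. Hence the coefficients of $M=M^0+Dg_1$ differ from those of $\theta$ by at most $2\kappa$, and $M\ge0$. It follows that $M\in\cM$, $\delta(M)=\delta(M^0)$ and $M(\omega)=\alpha$. This proves \eqref{incl}.

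Now consider
\[
\Pi=\Big\{\sigma(D\epsilon):\ \epsilon=\sum_{0\le j<\varphi(s)}\epsilon_jx^j,\ -\tfrac12\le\epsilon_j<\tfrac12\Big\}.
\]
This is a fundamental domain for $\Lambda$. Its volume is the norm of $D(\omega)$, which is $\Phi_s(1)\Phi_m(1)^{\varphi(s)/\varphi(m)}$. Since $2J\pm D\epsilon\ge0$, both $\Pi$ and $-\Pi$ lie in $2sZ$. So $\vol(Z)>0$, and for $n\ge2s$
\[
(n-2s)Z\ \subseteq\ (\Gamma\cap nZ)+\Pi\ \subseteq\ (n+2s)Z .
\]
Taking volumes and using \eqref{incl}, we obtain \eqref{twosided}.

We turn to the exact count. That iterated sumsets eventually grow polynomially is a theorem of Khovanskii \cite{K}. We use the lexicographic method of Nathanson and Ruzsa \cite{NR}, made effective by the circuit bound of \cite[Chapter 4]{S}. See \cite{GSW} for thresholds for general subsets of $\Z^n$.

Order $R$ lexicographically by coefficients. An element $M\in\cM$ fails to be the least in its class iff $M\ge f^+$ for some lexicographically positive $f\in\cL$. Choose such an $f$ with $\|f\|$ minimal. We claim that
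\begin{equation}\label{entry}
\max_j|f_j|\le(4s)^s .
\end{equation}
The elements $DA$, with $A$ a polygon, lie in $\cL$. They span the ideal of $R\otimes\R$ that vanishes at the primitive $s$th roots and the $d$th roots of unity, so they span $\cL\otimes\R$. Choose a basis from among them. It has fewer than $s$ members, each of norm at most $4s$.

By Cramer's rule, each nonzero vector of minimal support in $\cL\otimes\R$ is proportional to an element of $\cL$ whose entries are, up to sign, maximal minors of this basis. These entries are at most $(4s)^{s-1}$ in absolute value. As in any real subspace, we can write $f=\sum\gamma_ig_i$ with $\gamma_i>0$, using at most $s$ such elements $g_i$, each agreeing in sign with $f$ on its support.

If all $\gamma_i<1$, or if $f$ is one of the $g_i$, then \eqref{entry} holds. Otherwise take $i$ with $\gamma_i\ge1$. Both $g_i$ and $f-g_i$ agree in sign with $f$ on their supports and have smaller norm, and one of them is lexicographically positive. This contradicts the choice of $f$.

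Let $\mathcal F$ be the set of positive parts of the lexicographically positive $f\in\cL$ that satisfy \eqref{entry}. It is finite and depends only on $s$ and $d$. Observation 2 and inclusion--exclusion give
\begin{equation}\label{finite}
\nu(s,t)=\frac1m\sum_{\mathcal S\subseteq\mathcal F}(-1)^{|\mathcal S|}\prod_{i=0}^{d-1}\binom{u-w_i(\max\mathcal S)+m-1}{m-1},
\end{equation}
where the maximum is taken coefficientwise and $\max\emptyset=0$. Since $w_i(\max\mathcal S)\le m(4s)^s$, the right side is a polynomial in $u$ for $u\ge m(4s)^s$. Its leading term is given by \eqref{twosided}. This completes the proof of Theorem \ref{t3}.

\section{The GBG-rank of $t$-cores modulo a product of two primes}

\begin{proof}[Proof of Theorem \ref{t4}\,\textup{(a)}]
Regard $M\in\cM$ as an $m\times d$ array whose rows are the $d$-gons and whose columns are the $m$-gons. All column sums equal $u$. A relation with zero column sums is constant along each row. So $M(\omega)$ determines, and is determined by, the array $M^*$ obtained by subtracting from each row its minimum.

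By inclusion--exclusion, the number of nonnegative arrays with all column sums $n$ and a zero in every row is
\[
N(n)=\sum_{k=0}^m(-1)^k\binom mk\binom{n-k+m-1}{m-1}^d .
\]
If $M^*\ne M$, we may multiply one of the removed rows by $x^d$. This changes $\delta$ by $d^2$, which generates $d\Z/s\Z$. Hence Observation 2 gives
\[
m\,\nu(s,t)=N(u)+m\sum_{n<u}N(n).
\]
The formula now follows from the identity
\[
(1-z)^m+mz(1-z)^{m-1}=\sum_k(-1)^k(1-k)\binom mkz^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}\,\textup{(b)}]
By Observation 2, $2q\,\nu(2q,t)$ is the number of pairs (sum, product) for multisets of $t$ numbers $\pm\zeta^j$. Let $v_j$ be the multiplicity of $\zeta^j$ minus that of $-\zeta^j$, and put $\|v\|=\sum|v_j|$. The multiset is specified by $v\in\Z^q$ together with $(t-\|v\|)/2$ pairs $\{\pm\zeta^j\}$. Its sum is $\sum v_j\zeta^j$. Its product is
\[
(-1)^{(t-\sum v_j)/2}\,\zeta^{\sum j|v_j|},
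\]
multiplied by $\zeta^{2j}$ for each pair $\{\pm\zeta^j\}$.

Let $\mathbf 1=(1,\dots,1)\in\Z^q$. Two multisets have the same sum and the same sign in this product iff their vectors lie in the same coset $v+4\Z\mathbf 1$. Let $\mu$ be the least norm on such a coset. The coset contributes nothing unless $\mu\le t$ and $\mu\equiv t\pmod2$. It contributes $q$ pairs if $\mu<t$. If $\mu=t$, it contributes one pair for each residue $\sum j|v_j|\bmod q$ taken on its vectors of least norm.

The function $\gamma\mapsto\|v+\gamma\mathbf 1\|$ is convex, and its slopes are odd. So the vectors of norm at most $n$ in a coset are consecutive. Also, there are at most two vectors of least norm, and two neighbours of equal norm both have least norm. Write two neighbours as $v\pm2\cdot\mathbf 1$ and put $c_j=\max(-2,\min(2,v_j))$. Then
\[
|v_j\pm2|=\max(2,|v_j|)\pm c_j,\qquad\sum_{v_j\in\Z}z^{\max(2,|v_j|)}y^{c_j}=z^2g(y).
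\]
The larger norm of the two neighbours is $\sum\max(2,|v_j|)+|\sum c_j|$. The number of cosets with $\mu\le n$ is the number of vectors of norm at most $n$, minus the number of neighbouring pairs among them. Hence $T(z)$ is the generating function of the cosets according to $\mu$.

Two vectors of least norm give different residues iff $\sum c_j=0$ and $\sum jc_j\not\equiv0\pmod q$. Averaging over the $q$th roots of unity shows that $S(z)$ is the generating function of these cosets. The required number of pairs is therefore the coefficient of $z^t$ in $\big(1+qz^2/(1-z^2)\big)T(z)+S(z)$.
\end{proof}

For example, when $q=3$ we find $S(z)=6z^6\big(1+(1-z)^{-2}\big)$ and
\[
T(z)=1+6z+18z^2+38z^3+66z^4+102z^5+127z^6+24\sum_{n\ge7}(n-1)z^n .
\]
Thus $\nu(6,5)=39$, and
\[
\nu(6,t)=3t^2-7t+1\qquad(t\ge7,\ \gcd(6,t)=1).
\]
For $t=7$ the value is $99$, while $B(6,7)=106$ and \eqref{BG} gives $132$.

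\section{Concluding remarks}

Suppose that $d=1$ and that $s$ is not a prime power. Let $G_s(n)$ be the number of distinct sums of at most $n$ roots of unity of order dividing $s$. Every integer larger than $pq$ is a combination of $p$ and $q$ with positive coefficients. So a multiset of size less than $t-pq$ can be filled up to size $t$ with $p$-gons and $q$-gons, using at least one of each. Moving one of each gives every value of $\delta$. By Observation 1,
\[
G_s(t-pq-1)\le\nu(s,t)\le G_s(t).
\]
Beck and Ho\c sten \cite{BH} studied the series $\sum_nG_s(n)z^n=h_s(z)/(1-z)^{\varphi(s)+1}$. Their computations give $h_{15}(1)=360$ and $h_{30}(1)=3690$. Hence, as $t\to\infty$ through integers prime to the modulus,
\[
\nu(15,t)\sim\frac{t^8}{112},\qquad\nu(30,t)\sim\frac{41\,t^8}{448}.
\]
The bound \eqref{BG} has degrees $14$ and $29$ in these cases.

For coprime $s$ and $t$, it is noted in \cite{BG2} that a theorem of Olsson \cite{O} makes $\nu(s,t)$ the number of GBG-ranks of simultaneous $(s,t)$-cores. By Anderson \cite{A}, the right side of \eqref{BG} is the number of these cores. Theorem \ref{t3} therefore shows that, for fixed $s$, the average number of $(s,t)$-cores sharing a GBG-rank has order $t^{s-1-\varphi(s)}$.

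The problem left open is to replace \eqref{finite} by a closed formula for every $s$. By Theorem \ref{t3}, such a formula would give the volume of every cyclotomic polytope $\cC_s$. We do not know this volume even for $s=105$.

\end{document}
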